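\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\defnword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Prism}{\boldsymbol{\Delta}}
\newcommand{\Nyg}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sP}{\mathsf{P}}
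\newcommand{\sV}{\mathsf{V}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\FFG}{\mathrm{FFG}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Perf}{\mathrm{Perf}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Presentations of $F$-gauges and finite flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Madapusi and Mondal that, over any $p$-adic base, finite locally free commutative $p$-power torsion group schemes are classified by torsion perfect $F$-gauges of Tor amplitude $[-1,0]$ and Hodge--Tate weights $0,1$. Like the original proof, it starts from the Gardner--Madapusi classification of truncated Barsotti--Tate groups and Raynaud's embedding theorem. The deduction uses no deformation theory, moduli stacks or Ext groups. It rests on Nakayama's lemma, a $2\times 2$ matrix and the left exactness of Hom.
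\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article gives a short proof of the classification of finite flat group schemes by $F$-gauges, which is due to Madapusi and Mondal~\cite{MM}.

\subsection{The classification theorem}

Drinfeld~\cite{Dri} and Bhatt--Lurie~\cite{BL1,BL2,Bha} attach to a $p$-adic formal scheme $X$ a derived formal stack $X^{\syn}$. Perfect complexes on it are called \emph{perfect $F$-gauges}. Let $\sP(X)$ be the $\infty$-category of those that have Tor amplitude in $[-1,0]$, have Hodge--Tate weights in $\{0,1\}$, and are killed by a power of $p$. Its short exact sequences are by definition the fiber sequences with all three terms in $\sP(X)$. On the side of groups, $\FFG(X)$ denotes the finite locally free commutative group schemes over $X$ that are killed by a power of $p$, and $G^*$ is the Cartier dual of $G$.

\begin{introthm}[Madapusi--Mondal, Theorem~\ref{thm:main}]\label{introthm:main}
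For every $p$-adic formal scheme $X$, the formula
\[
\cG(M)(C)=\tau^{\le 0}R\Gamma(C^{\syn},M\vert_{C^{\syn}})\qquad(\Spf C\to X)
\]
defines an equivalence $\cG:\sP(X)\xrightarrow{\simeq}\FFG(X)$. It preserves and reflects short exact sequences, and there is a natural isomorphism $\cG(M^\vee\{1\}[1])\simeq\cG(M)^*$.
\end{introthm}

\begin{remark}
The statement, including the definition of $\cG$, is \cite[Theorem A]{MM}. We quote two substantial theorems, both of which are also quoted there. The first is the equivalence of Gardner--Madapusi~\cite{GM} between $n$-truncated Barsotti--Tate groups and vector bundles of weights $0,1$ on $X^{\syn}\otimes\Z/p^n$ (Theorem~\ref{thm:GM}). We do not assume that this equivalence is exact or that it respects duality. The second is Raynaud's theorem that a finite flat group scheme embeds locally in an abelian scheme (Theorem~\ref{thm:raynaud}). Beyond these, we need the foundational facts about $X^{\syn}$ stated in \S\ref{sec:gauges} and Example~\ref{ex:mu}. No result of \cite{MM} is used.
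\end{remark}

\begin{remark}
Over quasisyntomic bases, Mondal~\cite{Mon} had earlier matched finite flat group schemes with the $F$-gauges that are locally cofibers of isogenies. Over general $p$-nilpotent rings there are now two related classifications in other terms: Hoff--Lau~\cite{HL} treat $p$-divisible groups using sheared displays, and Kothari--Mundinger~\cite{KM} treat connected finite flat group schemes using complexes of Cartier modules.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{introthm:main}}

A \emph{presentation} of an object $M$ of $\sP(X)$ is a fiber sequence $V'\to V\to M$ in which $V'$ and $V$ are vector bundles of weights $0,1$. Such bundles correspond to $p$-divisible groups $H_{V'}$ and $H_V$. To reduce Theorem~\ref{introthm:main} to \cite{GM}, one has to find presentations locally, and then to compute maps between presented objects.

In \cite[\S 6]{MM}, presentations are found pro-\'etale locally. The argument proves that a map of derived moduli stacks is smooth, and then lifts isogenies that are known modulo a high power of $p$. For descent, however, a quasisyntomic cover is just as good, and after such a cover one can write a presentation down.

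\begin{introthm}[Existence of presentations, Theorem~\ref{thm:presentations}]\label{introthm:presentations}
If $R$ is semiperfectoid, then every object of $\sP(\Spf R)$ has a presentation.
\end{introthm}

Over such a ring an $F$-gauge is a graded module with a gluing isomorphism. We choose generators of the module by Nakayama's lemma. After doubling their number, an explicit invertible matrix lifts the gluing isomorphism.

To compute maps, \cite[\S 7.3]{MM} uses the five lemma, which requires a comparison of $\Ext^1$ groups. That comparison is deduced in \cite[\S 5]{MM} from the quasisyntomic case in \cite{Mon}, by proving that the stack of extensions of truncated Barsotti--Tate groups is smooth. We avoid it by observing that a presentation describes $\cG(M)$ both as a kernel and as a cokernel:
\[
0\to\cG(M)\to H_{V'}\to H_V,\qquad\qquad T_pH_{V'}\to T_pH_V\to\cG(M)\to 0.
\]
In $\Hom(\cG(M),\cG(N))$ we treat the source as a cokernel and the target as a kernel. Left exactness then reduces full faithfulness to homomorphisms of truncated Barsotti--Tate groups. Essential surjectivity follows from Raynaud's theorem, as in \cite{MM}. Exactness and Cartier duality come last, and each takes a few lines.

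\begin{remark}
Classifying finite flat group schemes through two-term resolutions on both sides is an old idea. It appears in Kisin~\cite[\S 2.3]{Kis}, following a suggestion of Beilinson, and later in Kim~\cite[\S 9]{Kim}, Lau~\cite[\S 10]{Lau} and Ansch\"utz--Le Bras~\cite[Theorem 5.4]{ALB}. The closest antecedents of Theorem~\ref{introthm:presentations} are Kisin's resolutions of torsion Breuil--Kisin modules and their analogue over perfectoid rings, \cite[Lemma 10.10]{Lau}. The plan of choosing generators and then lifting the Frobenius structure comes from there. Our matrix is the familiar one from the lemmas of Schanuel and Whitehead. Madapusi and Mondal themselves suggest in \cite[\S 6.2]{MM} that their construction of presentations might be streamlined.
\end{remark}

\begin{remark}
The longer route in \cite{MM} yields two results of independent interest: the smoothness of the stack of extensions, and a direct proof that spaces of isogenies of $F$-gauges are finitely presented. We do not reprove these, nor the applications of Theorem~\ref{introthm:main} given there.
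\end{remark}

\section{Conventions}\label{sec:conventions}

Complexes are indexed cohomologically, and \emph{connective} means concentrated in degrees $\le 0$. Completions are derived. For an object $F$ of a $\Z$-linear stable $\infty$-category, $F/p^n$ is the cofiber of $p^n:F\to F$, and $F$ is \emph{killed by $p^n$} if this map is nullhomotopic.

A \emph{$p$-complete ring} is an ordinary commutative ring that is derived $p$-complete; its $p$-power torsion need not be bounded. Throughout, $R$ is such a ring, and $\Alg_R$ is the category of $p$-complete $R$-algebras (in a fixed universe). \v{C}ech nerves are formed with completed derived tensor products. Finite projective modules, and hence finite locally free group schemes, descend along any $p$-completely faithfully flat map whose \v{C}ech nerve consists of ordinary rings.

Let $C$ be $p$-complete, and let $B$ be a faithfully flat $C$-algebra that is projective as a $C$-module. Then the completion $\widehat{B}$ is an ordinary ring. Indeed, $H^{-1}(\widehat{B})=\Hom(\Q_p/\Z_p,B)$, and this vanishes because $B$ embeds in a product of copies of $C$. The maps $C\to\widehat{B}$ are stable under base change, and \emph{sheaf} means a sheaf on $\Alg_R^{\mathrm{op}}$ for the topology they generate. Since $\Alg_R$ contains every $R$-algebra that is finitely presented as a module, $\FFG(R)$ embeds fully faithfully in abelian sheaves, compatibly with kernels and with quotients by finite locally free subgroups.

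A reader interested only in $p$-nilpotent rings can ignore the completions of $R$-algebras and use the fpqc topology.

\section{Recollections on $F$-gauges}\label{sec:gauges}

The references for this section are \cite{Bha} and \cite[\S 6]{GM}. Numbered citations of \cite{GM} refer to the version cited in \cite{MM}.

\subsection{Perfect $F$-gauges and their weights}

\begin{definition}[Perfect $F$-gauges]\label{def:gauge}
The stack $R^{\syn}$ is the coequalizer of two open immersions $j_{\dR},j_{\HT}:R^{\Prism}\to R^{\Nyg}$ of the prismatization into the filtered prismatization. So a \defnword{perfect $F$-gauge} over $R$, that is, an object of $\Perf(R^{\syn})$, is a perfect complex $F$ on $R^{\Nyg}$ with an isomorphism $\phi_F:j_{\HT}^*F\xrightarrow{\simeq}j_{\dR}^*F$. A map $E\to F$ of $F$-gauges is a map $a$ over $R^{\Nyg}$ with a homotopy $j_{\dR}^*a\circ\phi_E\simeq\phi_F\circ j_{\HT}^*a$.
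\end{definition}

\begin{definition}[Hodge--Tate weights]
Let $h:B\Gm\times\Spf R\to R^{\Nyg}$ be the restriction of the filtered de Rham point $\mathbb{A}^1/\Gm\times\Spf R\to R^{\Nyg}$. For $F$ perfect on $R^{\Nyg}$, the pullback $h^*F=\bigoplus_i\gr^iF$ is a graded perfect complex of $R$-modules. The \defnword{weights} of $F$ are the integers $i$ with $\gr^{-i}F\neq 0$. The structure sheaf $\cO$ has weight $0$. The Breuil--Kisin twist $\cO\{1\}$ is a line bundle on $R^{\syn}$ of weight $1$.
\end{definition}

\begin{definition}
We write $\sV(R)$ and $\sV_n(R)$ for the $\infty$-categories of vector bundles with weights in $\{0,1\}$ on $R^{\syn}$ and on the derived reduction $R^{\syn}\otimes\Z/p^n$, and $\iota_n:R^{\syn}\otimes\Z/p^n\to R^{\syn}$ for the inclusion. Let $\sP_n(R)\subset\Perf(R^{\syn})$ be the full subcategory of objects that have Tor amplitude in $[-1,0]$, have weights in $\{0,1\}$ and are killed by $p^n$. Put $\sP(R)=\bigcup_n\sP_n(R)$.
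\end{definition}

\subsection{Semiperfectoid rings and descent}

We call $R$ \defnword{semiperfectoid} if it is a quotient of a perfectoid ring. For the next statement, see \cite[\S 5.5]{BL1}, \cite[Corollary 7.18]{BL2} and \cite[\S 6.11, especially Theorem 6.11.7]{GM}.

\begin{theorem}[The stacks of a semiperfectoid ring]\label{thm:rees}
Let $R$ be semiperfectoid, and let $A=\Prism_R$ be its absolute prismatic cohomology.
\begin{enumerate}
\item $A$ is an animated prism, whose ideal has a generator $d$. In particular $A$ is $(p,d)$-complete. One has $R^{\Prism}\simeq\Spf A$.
\item The Nygaard filtration makes $A^\bullet=\bigoplus_{i\in\Z}\Fil^i_{\Nyg}A$ a graded animated ring with $A^0=A$. One has $\gr^0_{\Nyg}A\simeq R$, and the Frobenius lift $\varphi$ carries $\Fil^1_{\Nyg}A$ into $dA$.
\item $R^{\Nyg}$ is the $(p,d)$-adic formal stack $\Spf(A^\bullet)/\Gm$, and $h$ is given by the projection $A^\bullet\to\gr^0_{\Nyg}A\simeq R$.
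\end{enumerate}
\end{theorem}

A \defnword{quasisyntomic cover} is a $p$-completely faithfully flat map whose cotangent complex has $p$-complete Tor amplitude in $[-1,0]$. Such a map induces flat covers on $(-)^{\Prism}$ and $(-)^{\Nyg}$, compatibly with \v{C}ech nerves; see \cite[Lemma 6.3]{BL2} and \cite[\S 6.12]{GM}. We use this in the following form.

\begin{theorem}[Quasisyntomic descent]\label{thm:descent}
If $R\to R'$ is a quasisyntomic cover with \v{C}ech nerve $R^\bullet$, then $\Perf(R^{\syn})\simeq\Tot\Perf((R^\bullet)^{\syn})$. Tor amplitude and weights can be computed over $R'$.
\end{theorem}

\begin{construction}[A semiperfectoid cover]\label{const:cover}
Take a variable $x_r$ for each $r\in R$, and map it to $r$. Let $R_\infty$ be the completion of
\[
B=R\otimes_{\Z[x_r\,:\,r\in R]}\Z[x_r^{1/p^\infty}:r\in R].
\]
The $R$-algebra $B$ is ind-syntomic, faithfully flat, and free as a module. So $R\to R_\infty$ and its base changes are quasisyntomic covers, and are also covers in the sense of \S\ref{sec:conventions}. The ring $R_\infty$ is semiperfectoid, being a quotient of the completion of $\Z[x_r^{1/p^\infty}:r\in R]/(x_p-p)$.
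\end{construction}

\section{Dieudonn\'e theory and isogenies}\label{sec:dieudonne}

In this section we state the two theorems on which the proof is built, and compute $\cG(M)$ when $M$ has a presentation.

\subsection{Barsotti--Tate groups}

For \emph{any} perfect $F$-gauge $F$ over $R$, define a functor from $\Alg_R$ to connective complexes of abelian groups by
\[
\cG(F)(C)=\tau^{\le 0}R\Gamma(C^{\syn},F_C),
\]
where $F_C$ is the pullback of $F$. By construction, $\cG$ commutes with base change in $R$ and preserves finite limits. In particular, if $F_1\to F_2\to F_3$ is a fiber sequence and $\cG(F_2)$, $\cG(F_3)$ have discrete values, then so does $\cG(F_1)$, and $0\to\cG(F_1)\to\cG(F_2)\to\cG(F_3)$ is exact.

\begin{theorem}[{Gardner--Madapusi \cite[Theorems A and 11.1.4]{GM}}]\label{thm:GM}
For $n\ge 1$, the functor $U\mapsto\cG(\iota_{n,*}U)$ is an equivalence from the $\infty$-category $\sV_n(R)$ to the full subcategory of $\FFG(R)$ formed by the $n$-truncated Barsotti--Tate groups.
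\end{theorem}

\begin{corollary}[$p$-divisible groups]\label{cor:pdiv}
For $V\in\sV(R)$, the maps $p:V/p^n\to V/p^{n+1}$ make the groups $H_V[p^n]=\cG(V/p^n)$ into a $p$-divisible group $H_V$, and $\cG(V)$ is its Tate module $T_pH_V=\varprojlim_n H_V[p^n]$. The functor $V\mapsto H_V$ is an equivalence from $\sV(R)$ to $p$-divisible groups over $R$.
\end{corollary}

\begin{proof}
For $U\in\sV_{n+m}(R)$ and $k\le n+m$, let $G_k$ be the group attached to the reduction of $U$ to level $k$. Tensoring $U$ over $\Z/p^{n+m}$ with $0\to\Z/p^n\to\Z/p^{n+m}\to\Z/p^m\to 0$ gives an exact sequence $0\to G_n\to G_{n+m}\to G_m$. In the same way $G_m$ embeds in $G_{n+m}$, and the composite $G_{n+m}\to G_m\to G_{n+m}$ is $p^n$. So $G_n=G_{n+m}[p^n]$, and the reduction map $G_{n+m}\to G_m$ is multiplication by $p^n$. Thus the equivalences of Theorem~\ref{thm:GM} commute with truncation. Now use $\sV(R)=\varprojlim_n\sV_n(R)$ and $\cG(V)=\varprojlim_n\cG(V/p^n)$.
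\end{proof}

\begin{example}\label{ex:mu}
The syntomic first Chern class gives a canonical isomorphism $H_{\cO\{1\}}\simeq\mu_{p^\infty}$; see \cite[Theorem 7.5.6]{BL1} and \cite[Proposition 11.4.1]{GM}.
\end{example}

\subsection{Isogenies}

A map $f$ of $p$-divisible groups, or of objects of $\sV(R)$, is an \defnword{isogeny} if there are a map $g$ in the opposite direction and an integer $n$ with $fg=p^n$ and $gf=p^n$.

\begin{remark}[Kernels of isogenies]\label{rem:isogenies}
The following facts are classical. An isogeny $f:H'\to H$ of $p$-divisible groups is an fppf epimorphism with kernel in $\FFG(R)$.\footnote{Here is the argument for flatness, which also appears in a footnote to \cite[\S 7.2]{MM}, credited to Youcis. The kernel is a finitely presented closed subgroup of $H'[p^n]$. The map $g:H[p^n]\to\ker f$ is an fppf epimorphism, and so is faithfully flat on each fiber. Hence $\ker f$ is flat by \cite[11.3.11]{EGA}.} The rank $\deg f$ of the kernel is multiplicative in $f$. Conversely, if $G\subset H$ is a subgroup lying in $\FFG(R)$, then $H\to H/G$ is an isogeny of $p$-divisible groups.
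\end{remark}

\begin{theorem}[{Raynaud \cite[Th\'eor\`eme 3.1.1]{BBM}}]\label{thm:raynaud}
Zariski locally on the base, a finite locally free commutative group scheme is a closed subgroup of an abelian scheme. In particular, if it is killed by a power of $p$, it is locally a subgroup of a $p$-divisible group.
\end{theorem}

\subsection{The group scheme of a presentation}

\begin{definition}
A \defnword{presentation} of $M\in\sP(R)$ is a fiber sequence $V'\to V\to M$ with $V',V\in\sV(R)$. A map of connective perfect complexes is \defnword{surjective} if its cofiber has Tor amplitude $\le -1$. Surjections are stable under composition and pullback.
\end{definition}

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item A map $f$ in $\sV(R)$ is an isogeny if and only if $\cofib(f)$ lies in $\sP(R)$.
\item If $V\to M$ is a surjection with $V\in\sV(R)$ and $M\in\sP(R)$, then its fiber lies in $\sV(R)$.
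\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the conditions on the amplitude and weights of $\cofib(f)$ always hold. Invert $p$ in the Hom groups of the homotopy category of $\Perf(R^{\syn})$. By the long exact sequence and Yoneda's lemma, $f$ becomes invertible exactly when $\cofib(f)$ becomes zero, which is the assertion.

In (2), the fiber is an extension of $V$ by $M[-1]$, so it has Tor amplitude in $[0,1]$ and weights in $\{0,1\}$. Surjectivity says that its Tor amplitude is $\le 0$.
\end{proof}

\begin{proposition}[$\cG(M)$ as a kernel and as a cokernel]\label{prop:two}
Let $V'\xrightarrow{f}V\to M$ be a presentation.
\begin{enumerate}
\item There is an isomorphism $\cG(M)\simeq\ker(H_f:H_{V'}\to H_V)$, natural in the arrow $f$. In particular, $\cG(M)$ lies in $\FFG(R)$.
\item The sequence of sheaves $0\to\cG(V')\to\cG(V)\to\cG(M)\to 0$ is exact.
\end{enumerate}
\end{proposition}

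\begin{proof}
Fix $C\in\Alg_R$ and write $K(F)=R\Gamma(C^{\syn},F_C)$. Since $K(M)[1/p]=0$, we have
\[
K(M)\simeq\bigl(K(M)\otimes^{\mathbb{L}}_{\Z}\Q_p/\Z_p\bigr)[-1]\simeq\fib\bigl(K(V')\otimes^{\mathbb{L}}_{\Z}\Q_p/\Z_p\to K(V)\otimes^{\mathbb{L}}_{\Z}\Q_p/\Z_p\bigr).
\]
Moreover, $\tau^{\le 0}(K(V)\otimes^{\mathbb{L}}_{\Z}\Q_p/\Z_p)=\varinjlim_nH_V[p^n](C)$, and likewise for $V'$. Applying $\tau^{\le 0}$ gives the isomorphism in (1). The kernel is in $\FFG(R)$ by Lemma~\ref{lem:formal}(1) and Remark~\ref{rem:isogenies}.

In (2), only surjectivity needs proof. Choose an isogeny $g:V\to V'$ with $fg=p^n$. By the octahedral axiom, $V\to M$ factors through a map $V/p^n\to M$ with fiber $\cofib(g)$. It suffices to show that both maps
\[
T_pH_V=\cG(V)\to\cG(V/p^n)=H_V[p^n]\to\cG(M)
\]
are epimorphisms of sheaves.

By (1), the kernel $\cG(\cofib(g))$ of the second map is finite locally free of rank $\deg H_g$. The quotient of $H_V[p^n]$ by this kernel has rank $\deg(p^n)/\deg H_g=\deg H_f$, which is the rank of $\cG(M)$. Its monomorphism to $\cG(M)$ is a closed immersion, and hence an isomorphism.

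For the first map, take $x\in H_V[p^n](C)$, and let $\Spec B_m$ be the fiber of $p^m:H_V[p^{n+m}]\to H_V[p^n]$ over $x$. Then $B_0=C$. Each $B_m\to B_{m+1}$ is finite locally free and faithfully flat, so it is injective with projective cokernel. Therefore $B=\varinjlim_mB_m$ is faithfully flat and projective over $C$, and $x$ lifts to $T_pH_V(\widehat{B})$.
\end{proof}

\section{Presentations over semiperfectoid rings}\label{sec:presentations}

\subsection{The existence theorem}

In this section $R$ is semiperfectoid, and $A$, $A^\bullet$, $d$ are as in Theorem~\ref{thm:rees}.

\begin{theorem}\label{thm:presentations}
Every connective perfect $F$-gauge $M$ over $R$ with weights in $\{0,1\}$ receives a surjection from an object of $\sV(R)$. In particular, every object of $\sP(R)$ has a presentation.
\end{theorem}

\subsection{Lifting generators and the gluing map}

\begin{lemma}[Nakayama's lemma on $R^{\Nyg}$]\label{lem:nakayama}
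Let $F$ be a connective perfect complex on $R^{\Nyg}$.
\begin{enumerate}
\item Every element of $H^0(\gr^0F)$ lifts to a map $\cO\to F$.
\item If $H^0(h^*F)=0$, then $F$ has Tor amplitude $\le -1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rees}(3), $F$ corresponds to a graded $A^\bullet$-module $F^\bullet$ that is $(p,d)$-complete in each degree, with $F^0=R\Gamma(R^{\Nyg},F)$. The derived reduction $\overline{F}$ of $F^\bullet$ modulo $(p,d)$ is perfect and connective over the reduction of $A^\bullet$. By completeness, $F^\bullet$ is connective.

The complex $h^*F$ is the completion of $F^\bullet\otimes_{A^\bullet}R$. So the fiber of $F^\bullet\to h^*F$ is the completion of $F^\bullet\otimes_{A^\bullet}\fib(A^\bullet\to R)$, which is connective. This proves (1).

For (2), consider the homogeneous ideal $\mathfrak{a}=\ker(\pi_0A^\bullet\to R)$. An element $x$ of its degree zero part $\mathfrak{a}_0$ comes from $\Fil^1_{\Nyg}A$, so $x^p\equiv\varphi(x)\equiv 0$ modulo $(p,d)$. Since $\pi_0A$ is $(p,d)$-complete, it follows that $\mathfrak{a}_0$ lies in its Jacobson radical. The graded module $Q=H^0(\overline{F})$ is finitely generated, and $Q/\mathfrak{a}Q=H^0(h^*F)/(p,d)=0$. Suppose that $Q\neq 0$, and take a minimal set of homogeneous generators $q_1,\dots,q_r$. Then $q_r=\sum_ia_iq_i$ with $a_i\in\mathfrak{a}$ homogeneous and $a_r\in\mathfrak{a}_0$. As $1-a_r$ is a unit, $q_r$ is redundant, a contradiction. Thus $\overline{F}$ lies in degrees $\le -1$, and by completeness so does $F^\bullet$.
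\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presentations}]
The $R$-modules $H^0(\gr^0M)$ and $H^0(\gr^0(M\{-1\}))$ are finitely generated. Lifting generators by Lemma~\ref{lem:nakayama}(1) gives a map
\[
\pi:P=\cO^{\oplus a}\oplus\cO\{1\}^{\oplus b}\to M
\]
of complexes on $R^{\Nyg}$. Because $h^*M=\gr^0M\oplus\gr^{-1}M$, the map $h^*\pi$ is onto on $H^0$. By Lemma~\ref{lem:nakayama}(2) applied to $\cofib(\pi)$, the map $\pi$ is surjective.

The bundle $P$ has its own gluing isomorphism $\phi_P$, but $\pi$ need not respect it. So we have two possibly different surjections
\[
\alpha=\phi_M\circ j_{\HT}^*\pi\circ\phi_P^{-1},\qquad\beta=j_{\dR}^*\pi
\]
from $P_0=j_{\dR}^*P$ to $j_{\dR}^*M$. These are maps of perfect complexes on $R^{\Prism}=\Spf A$, that is, of perfect $A$-modules, and $P_0$ is finite projective. Hence each factors through the other: there are endomorphisms $u,v$ of $P_0$ with $\beta u\simeq\alpha$ and $\alpha v\simeq\beta$. The matrix
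\[
\gamma=\begin{pmatrix}u&1-uv\\-1&v\end{pmatrix}=\begin{pmatrix}1&-u\\0&1\end{pmatrix}\begin{pmatrix}0&1\\-1&v\end{pmatrix}
\]
is an automorphism of $P_0\oplus P_0$, and
\[
(\beta,0)\circ\gamma=(\beta u,\ \beta-\beta uv)\simeq(\alpha,\ \beta-\alpha v)\simeq(\alpha,0).
\]

Let $V$ be the $F$-gauge with underlying bundle $P\oplus P$ and with $\phi_V=\gamma\circ(\phi_P\oplus\phi_P)$. Weights depend only on the underlying bundle, so $V\in\sV(R)$. The last display is a homotopy $j_{\dR}^*(\pi,0)\circ\phi_V\simeq\phi_M\circ j_{\HT}^*(\pi,0)$. It makes the surjection $(\pi,0):V\to M$ into a map of $F$-gauges. The second assertion follows from Lemma~\ref{lem:formal}(2).
\end{proof}

\section{The classification}\label{sec:classification}

We return to an arbitrary $p$-complete ring $R$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The functor $\cG$ restricts to an equivalence $\sP(R)\xrightarrow{\simeq}\FFG(R)$, with the following properties.
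\begin{enumerate}
\item A sequence $M_1\to M_2\to M_3$ in $\sP(R)$ is a fiber sequence if and only if $0\to\cG(M_1)\to\cG(M_2)\to\cG(M_3)\to 0$ is exact.
\item There is an isomorphism $\cG(M^\vee\{1\}[1])\simeq\cG(M)^*$, natural in $M$ and $R$.
\item The equivalence commutes with arbitrary base change, satisfies fpqc descent, extends that of Theorem~\ref{thm:GM}, and matches $\sP_n(R)$ with the group schemes killed by $p^n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{introthm:main} follows by taking the limit over the affine opens $\Spf R$ of $X$. The proof of Theorem~\ref{thm:main} occupies the remaining subsections.

\subsection{Representability}

\begin{lemma}\label{lem:representable}
For $M\in\sP(R)$, the functor $\cG(M)$ lies in $\FFG(R)$.
\end{lemma}

\begin{proof}
Let $R\to R_\infty$ be as in Construction~\ref{const:cover}. By Theorem~\ref{thm:presentations} and Proposition~\ref{prop:two}(1), the restriction of $\cG(M)$ to $\Alg_{R_\infty}$ lies in $\FFG(R_\infty)$. It carries a descent datum, and so comes from some $G\in\FFG(R)$. For every $C\in\Alg_R$, both $G$ and $\cG(M)$ satisfy descent along $C\to C\widehat{\otimes}_RR_\infty$, the latter by Theorem~\ref{thm:descent}. Hence $\cG(M)\simeq G$.
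\end{proof}

\subsection{Full faithfulness and essential surjectivity}

For perfect $F$-gauges $E$ and $F$, write
\[
c(E,F):\Map(E,F)\to\Map(\cG(E),\cG(F))
\]
for the map induced by $\cG$. Its target is a mapping space of functors with values in connective complexes. When both functors have discrete values, this is the ordinary group of homomorphisms.

\begin{proposition}[Full faithfulness]\label{prop:ff}
For $M,N\in\sP(R)$, the map $c(M,N)$ is an equivalence. In particular, $\sP(R)$ is an ordinary category.
\end{proposition}

\begin{proof}
The source and target satisfy descent along $R\to R_\infty$. Presentations exist over $R_\infty$, and therefore over each term of the \v{C}ech nerve. So we may assume given presentations
\[
V'\to V\to M,\qquad W'\to W\to N.
\]
Choose $n\ge 1$ such that $p^n$ kills $N$, and let $U$ be any object of $\sV(R)$.

First, $c(U,W/p^n)$ is an equivalence. Indeed, $W/p^n=\iota_{n,*}\iota_n^*W$, so by adjunction this map is the composite
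\[
\Map(\iota_n^*U,\iota_n^*W)\to\Hom\bigl(\cG(U/p^n),\cG(W/p^n)\bigr)\to\Hom\bigl(\cG(U),\cG(W/p^n)\bigr).
\]
The first arrow is an equivalence by Theorem~\ref{thm:GM}. The second is a bijection because $p^n$ kills $\cG(W/p^n)$, while $\cG(U/p^n)$ is the cokernel of $p^n$ on $\cG(U)$ by Proposition~\ref{prop:two}(2). The same argument applies to $W'$.

Next, $c(U,N)$ is an equivalence. Since $\cG$ preserves finite limits, the class of $F$ for which $c(U,F)$ is an equivalence is closed under fibers and retracts. Now $N$ is a retract of
\[
\fib(W'/p^n\to W/p^n)\simeq(N/p^n)[-1]\simeq N\oplus N[-1],
\]
where the last isomorphism comes from a nullhomotopy of $p^n$ on $N$.

Finally, we take $U=V$ and $U=V'$. This identifies $c(M,N)$ with the composite
\begin{align*}
\Map(M,N)&\simeq\fib\bigl(\Map(V,N)\to\Map(V',N)\bigr)\\
&\simeq\ker\bigl(\Hom(\cG(V),\cG(N))\to\Hom(\cG(V'),\cG(N))\bigr)\\
&\simeq\Hom(\cG(M),\cG(N)),
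\end{align*}
where the last step is Proposition~\ref{prop:two}(2).
\end{proof}

\begin{proposition}[Essential surjectivity]\label{prop:es}
Every $G\in\FFG(R)$ is isomorphic to $\cG(M)$ for some $M\in\sP(R)$.
\end{proposition}

\begin{proof}
The group $G$ is defined over a finitely generated subring of $R$, and the completion of that subring maps to $R$. So we may assume that $R$ is Noetherian. By Theorem~\ref{thm:raynaud}, there are elements $s_1,\dots,s_r$ generating the unit ideal of $R$ such that $G$ embeds in a $p$-divisible group $H$ over the completion $R'$ of $\prod_iR[1/s_i]$. The map $R\to R'$ is a quasisyntomic cover, and its \v{C}ech nerve $R^\bullet$ consists of ordinary Noetherian rings.

By Corollary~\ref{cor:pdiv}, the isogeny $H\to H/G_{R'}$ comes from an isogeny $f$ in $\sV(R')$. Then $M'=\cofib(f)$ lies in $\sP(R')$ by Lemma~\ref{lem:formal}(1), and $\cG(M')\simeq G_{R'}$ by Proposition~\ref{prop:two}(1). Proposition~\ref{prop:ff}, applied over the terms of $R^\bullet$, transfers the descent datum of $G_{R'}$ to $M'$. By Theorem~\ref{thm:descent}, $M'$ descends to a perfect $F$-gauge $M$ over $R$ with the required Tor amplitude and weights. The space $\Map(M,M)$ is a totalization of discrete groups, so it is a subgroup of $\Map(M',M')$. Hence $M$ is killed by a power of $p$. Thus $M\in\sP(R)$, and $\cG(M)\simeq G$ by descent.
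\end{proof}

\subsection{Exactness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put $G_i=\cG(M_i)$. Suppose that $M_1\to M_2\to M_3$ is a fiber sequence. Then $0\to G_1\to G_2\to G_3$ is exact, and we may check over $R_\infty$ that the monomorphism $G_2/G_1\to G_3$ is an isomorphism. There Theorem~\ref{thm:presentations} gives a surjection $V\to M_2$. The map $M_2\to M_3$ is surjective, since its cofiber is $M_1[1]$. By Lemma~\ref{lem:formal}(2), the composite $V\to M_3$ is part of a presentation. So $\cG(V)\to G_2\to G_3$ is an epimorphism of sheaves by Proposition~\ref{prop:two}(2), as needed.

Conversely, suppose that $0\to G_1\to G_2\to G_3\to 0$ is exact. This exact sequence is defined over a finitely generated subring. Since $\cG$ is an equivalence commuting with base change, we may again assume that $R$ is Noetherian. By Proposition~\ref{prop:ff}, the composite $M_1\to M_3$ has a unique nullhomotopy, and we must show that the resulting map $\cofib(M_1\to M_2)\to M_3$ is an isomorphism. This can be checked over a cover $R'$ as in the proof of Proposition~\ref{prop:es}, so we may assume that $G_2$ is a subgroup of a $p$-divisible group $H$. The isogenies $H\to H/G_1\to H/G_2$ come from isogenies $V_0\xrightarrow{a}V_1\xrightarrow{b}V_2$ in $\sV(R)$. By the naturality in Proposition~\ref{prop:two}(1), $\cG$ carries the fiber sequence
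\[
\cofib(a)\to\cofib(ba)\to\cofib(b)
\]
to $G_1\to G_2\to G_2/G_1$. By Proposition~\ref{prop:ff}, this fiber sequence is isomorphic to $M_1\to M_2\to M_3$.
\end{proof}

\subsection{Cartier duality and other compatibilities}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The dual $M^\vee$ has Tor amplitude in $[0,1]$ and weights in $\{-1,0\}$, and is killed by a power of $p$. So $M^\vee\{1\}[1]$ lies in $\sP(R)$. For $C\in\Alg_R$, put $K=\RHom(M_C,\cO\{1\})$. Since $K[1/p]=0$, the boundary map $\varinjlim_nK/p^n\to K[1]$ is an isomorphism. Applying $\tau^{\le 0}$, we get
\[
\cG(M^\vee\{1\}[1])(C)\simeq\varinjlim_n\Map(M_C,\cO\{1\}/p^n)\simeq\varinjlim_n\Hom(\cG(M)_C,\mu_{p^n,C})=\cG(M)^*(C).
\]
The second isomorphism is Proposition~\ref{prop:ff} over $C$, together with Example~\ref{ex:mu}. Each step is natural in $M$ and $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
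Compatibility with base change is built into the definition of $\cG$. So $\sP$ and $\FFG$ are equivalent as functors of $R$, and $\sP$ inherits fpqc descent from $\FFG$. For $U\in\sV_n(R)$, the $F$-gauge $\iota_{n,*}U$ lies in $\sP_n(R)$, and $\cG(\iota_{n,*}U)$ is by definition the group in Theorem~\ref{thm:GM}. Lastly, by Proposition~\ref{prop:ff}, $p^n$ kills $M$ if and only if it kills $\cG(M)$.
\end{proof}

\begin{remark}[$\Z/p^n$-module structures]
In \cite{MM}, the category corresponding to $\sP_n(R)$ consists of $\Z/p^n$-module objects in perfect $F$-gauges, with the same bounds on amplitude and weights. The two definitions agree. The underlying $F$-gauge of such a module lies in $\sP_n(R)$. Conversely, module structures and linear maps depend only on the connective covers of the mapping complexes, and on $\sP(R)$ these are ordinary abelian groups by Proposition~\ref{prop:ff}. So each object of $\sP_n(R)$ has a unique $\Z/p^n$-module structure, and every map between such objects is linear in a unique way.
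\end{remark}

\end{document}
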